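# Fluid Critical Points from Simulations: Optimal Convergence in the Presence of Field and Pressure Mixing

Claude

*Autonomous unpublished manuscript*

## Abstract

For an asymmetric fluid in a periodic box of side $L$, the Bruce–Wilding (BW) estimator of the critical density $\rho_c$ has an error of order $L^{-2\beta/\nu}\simeq L^{-1.04}$ if the pressure mixes into the scaling fields, and $L^{-(1-\alpha)/\nu}\simeq L^{-1.41}$ if it does not. We show, within the same finite-size scaling theory, that both errors can be removed. The BW symmetry condition is replaced by the requirement that three parallel chords of a cumulant generating function have their midpoints on a line through the origin. This yields an explicit estimator of $\rho_c$, from a single box, with error $O(L^{-(1-\alpha+\theta)/\nu})\simeq L^{-2.24}$. With two boxes the same rate is reached without any knowledge of exponents or universal distributions. We then determine, for every number $n$ of box sizes, the best convergence exponents attainable when the correction-to-scaling functions are unknown, by constructing estimators and proving matching lower bounds. For Ising-type fluids, given the fixed-point data, two sizes yield errors $L^{-3.25}$ in $T_c$ and $L^{-3.07}$ in $\rho_c$. The optimal exponents are unaffected by pressure mixing and by nonlinear terms of any order in the scaling fields.

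## I. Introduction and Overview

A simulation locates a critical point only through estimators that approach their limits as inverse powers of the box size $L$. For a fluid without particle–hole symmetry these powers can be small, because the scaling fields are unknown mixtures of the physical fields.

Bruce and Wilding$^{1}$ treated the mixing of temperature and chemical potential by matching the distribution of a linear combination of density and energy to the universal Ising form. The resulting density estimator has a shift of order $L^{-(1-\alpha)/\nu}$, which is usually removed by extrapolation.$^{2}$ In the "complete" scaling theory devised to describe Yang–Yang anomalies,$^{3}$ the pressure enters the scaling fields as well. Kim and Fisher$^{4}$ analyzed the BW method on that basis and found

$$T_c(L)-T_c\sim L^{-(1+\theta)/\nu},\qquad \rho_c(L)-\rho_c\sim L^{-2\beta/\nu},\tag{1}$$

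where $\theta$ is the leading correction exponent. The density contains further terms with exponents $(1-\alpha)/\nu$ and $(2\beta+\theta)/\nu$. Eliminating just these three powers by extrapolation takes four sizes.

Other methods reduce the difficulty without removing it. The $k$-loci and $Q$-loci$^{5}$ need no universal input, but they also obey eq 1. Their $L^{-2\beta/\nu}$ term can be tuned away if the Yang–Yang ratio $\mathcal R_\mu$ is known from a separate analysis,$^{6}$ and the $L^{-(1-\alpha)/\nu}$ term then remains. The more recent Lee–Yang-zero ratios$^{7}$ suppress the effect of linear mixing on the location of the critical point, but do not address pressure mixing or $\rho_c$.

How fast, then, can an estimator converge? We obtain three results.

**First,** an explicit modification of the BW recipe gives, from one box,

$$\hat T_c-T_c=O(L^{-(1+\theta)/\nu}),\qquad \hat\rho_c-\rho_c=O(L^{-(1-\alpha+\theta)/\nu}).\tag{2}$$

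No mixing coefficient has to be known. A version with two boxes attains eq 2 with no universal input.

**Second,** let $\omega_1^+<\omega_2^+<\cdots$ and $\omega_1^-<\omega_2^-<\cdots$ be the exponents of the even and odd finite-size corrections to scaling. From $n$ sizes we construct estimators with errors $O(L^{-x_T})$ in $T_c,\mu_c,p_c$ and $O(L^{-x_\rho})$ in $\rho_c$ and the energy density $u_c$, where

$$x_T=\min\Big\{\frac1\nu+\omega_n^+,\ \frac\Delta\nu+\omega_n^-\Big\},\qquad x_\rho=\min\Big\{\frac{1-\alpha}\nu+\omega_n^+,\ \frac\beta\nu+\omega_n^-\Big\},\tag{3}$$

and $\Delta=\beta+\gamma$.

**Third,** if the correction-to-scaling functions are unknown, no estimator based on those sizes has better worst-case exponents. This holds even for systems known to have linear scaling fields and no pressure mixing.

Table 1 compares the rates.

**Table 1.** Convergence exponents for an isotropic, short-range, three-dimensional Ising-type fluid, allowing for pressure mixing.

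| Method | Sizes | Prior input | $T_c$ | $\rho_c$ |
|---|---|---|---|---|
| BW$^{1,4}$ | 1 | fixed-point distribution | 2.42 | 1.04 |
| $Q$-loci$^{5}$ | 2 | none | 2.42 | 1.04 |
| $Q$-loci and optimal $k$-locus$^{5}$ | 2 | $\mathcal R_\mu$ | 2.42 | 1.41 |
| Section III.1 | 1 | two universal numbers | 2.42 | **2.24** |
| Section III.4 | 2 | none | 2.42 | **2.24** |
| Section IV | 2 | fixed-point function, exponents | **3.25** | **3.07** |
| Section IV | 3 | fixed-point function, exponents | **4.00** | **3.83** |

Like eq 1, these results are deductions from a finite-size scaling hypothesis, and they concern systematic errors only. We make no claim that pressure mixing occurs in any particular model; everything below also applies in its absence. Section II states the assumptions, section III derives eq 2, and section IV derives eq 3 and its optimality. Section V summarizes.

## II. Scaling Formulation

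### 1. Scaling fields

Put $\xi=\mu/k_BT$, $\tau=-1/k_BT$ and $\psi=p/k_BT$, with the kinetic factor absorbed in $\mu$. For a periodic box of volume $V=L^d$ and grand partition function $\Xi$, we have $\psi_L(\xi,\tau)=V^{-1}\ln\Xi$. The particle number $N$ and configurational energy $E$ have mean densities $\rho_L=\partial_\xi\psi_L$ and $u_L=\partial_\tau\psi_L$.

We regard the graph of $\psi_L$ as a surface $\Sigma_L$ in the space of points $P=(\psi,\xi,\tau)$, and write $\mathbf e=(1,0,0)$. Histogram reweighting$^{8}$ supplies this surface near criticality. Its additive constant, fixed by the ideal-gas limit, is needed only in section IV.

**(A1)** The scaling fields $\Phi(P)=(\tilde p,\tilde t,\tilde h)$ are analytic coordinates near the critical point $P_c$ and vanish there. At $P_c$ one has $\partial\tilde p/\partial\psi=1$, $\partial\tau/\partial\tilde t\ne0$ and $\partial\xi/\partial\tilde h>0$.

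Metric factors are absorbed in $\tilde t$ and $\tilde h$. Pressure mixing is the dependence of these two fields on $\psi$. Nonlinear terms of all orders are allowed. Define

$$(\rho_0,u_0)=-(\partial_\xi\tilde p,\ \partial_\tau\tilde p)/\partial_\psi\tilde p .\tag{4}$$

The bulk surface is tangent to $\tilde p=0$ at criticality, so eq 4 evaluated at $P_c$ gives $(\rho_c,u_c)$.

### 2. Finite-size hypothesis

Let $y_t=1/\nu$ and $y_h=\Delta/\nu$. By hyperscaling, $d-y_t=(1-\alpha)/\nu$ and $d-y_h=\beta/\nu$. The scaled coordinates are

$$(q,w,z)=S_L\Phi(P)\equiv(L^d\tilde p,\ L^{y_t}\tilde t,\ L^{y_h}\tilde h).$$

**(A2)** For $(w,z)$ in a fixed rectangle $\Omega$ centered on the origin, $\Sigma_L$ is given by

$$q=Y_L(w,z)\sim Y(w,z)+\sum_{k\ge1}L^{-\omega_k^+}Y_k^+(w,z)+\sum_{k\ge1}L^{-\omega_k^-}Y_k^-(w,z).\tag{5}$$

The expansion is asymptotic and uniform, and may be differentiated. Superscripts $\pm$ on functions denote parts even and odd in $z$.

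This is the ansatz of refs 4 and 5, expanded in the irrelevant fields.$^{9}$ The leading exponents are $\omega\equiv\omega_1^+=\theta/\nu$ and $\bar\omega\equiv\omega_1^-=\theta_5/\nu$. Products of corrections are again corrections, so we take the lists to be closed under addition, with parities multiplying. The $n$ numbers $\bar\omega+\omega_k^\pm$, $k\le n$, then belong to the opposite list, whence

$$\omega_n^\mp\le\bar\omega+\omega_n^\pm .\tag{6}$$

**(A3)** The universal function $Y$ is analytic for all real arguments and even in $z$, with $Y_{zz}>0$. Near $(w,z)=(0,1)$,

$$\ell^{-d}Y(\ell^{y_t}w,\ell^{y_h}z)\to W(w,z)\qquad(\ell\to\infty),\tag{7}$$

together with first derivatives, faster than any power of $\ell$. Neither $W(0,1)$ nor $W_w(0,1)$ vanishes.

Subscripts $w,z$ denote derivatives. Equation 7 expresses the usual exponential approach to the bulk limit on the critical isotherm away from the critical point. The two amplitudes are those of the bulk order parameter and singular energy on that isotherm. The limit is homogeneous:

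$$d\cdot W=y_twW_w+y_hzW_z .\tag{8}$$

Finally, with $\sigma=\min\{\bar\omega,y_h\}$, we assume

$$\tfrac12d<y_t<y_h<d,\qquad 2\beta\ne1-\alpha,\qquad \omega\le\min\{d-y_t,\ 2y_h-d,\ \sigma-y_h+y_t\}.\tag{9}$$

These relations hold comfortably for the three-dimensional Ising values$^{10}$ $y_t=1.5874$, $y_h=2.4819$, $\omega=0.830$ and $\bar\omega=2.291$. For an isotropic fluid the even list begins $\omega,\ 2\omega,\ \omega+y_t$, and the odd list begins $\bar\omega,\ \bar\omega+\omega,\ \omega+y_h$. The third entries come from the field dependence of the leading irrelevant amplitude.

## III. Estimators from a Single Box

### 1. The chord conditions

For a trial mixing parameter $s$, put $M=N+sE$ and

$$K(\lambda)=\ln\big\langle e^{\lambda(M-\langle M\rangle)}\big\rangle .\tag{10}$$

This function is convex, with $K(0)=K'(0)=0$. Fix three levels $0<c_1<c_2<c_3$, and let $\lambda_i^-<0<\lambda_i^+$ solve $K(\lambda)=c_i$.

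The universal counterparts $r_i(w)>0$ of these roots solve $Y(w,r_i)-Y(w,0)=c_i$. The levels are to be chosen so that $(0,r_3(0))$ lies inside $\Omega$. With $\mathcal R(w)=r_3(w)/r_1(w)$, define

$$R^*=\mathcal R(0),\qquad G^*=Y_w(0,0)/\mathcal R'(0).\tag{11}$$

Both numbers are independent of metric factors. They follow from the fixed-point joint distribution of order parameter and energy, with the energy measured from its bulk critical value, and can be determined once for all in a symmetric model.

The procedure has three steps.

**(a)** At each temperature adjust $\xi$ and $s$ until

$$\frac{\lambda_1^++\lambda_1^-}{c_1}=\frac{\lambda_2^++\lambda_2^-}{c_2}=\frac{\lambda_3^++\lambda_3^-}{c_3}.\tag{12}$$

This defines a locus $\xi_L(\tau)$, $s_L(\tau)$. A symmetric distribution, as sought by BW, would make all three ratios zero. Equation 12 allows the line of chord midpoints to tilt.

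**(b)** On the locus form $\Lambda_i=\frac12(\lambda_i^+-\lambda_i^-)$ and $R_L(\tau)=\Lambda_3/\Lambda_1$. The root of $R_L(\tau)=R^*$ defines $\hat T_c$ and $\hat\mu_c$.

**(c)** At that root put $X_L=R_L'(\tau)/V$ and

$$\hat\rho_c=\rho_L+\frac{s_LG^*X_L}{1-s_L\xi_L'},\qquad \hat u_c=u_L-\frac{G^*X_L}{1-s_L\xi_L'} .\tag{13}$$

We now show that, for almost every choice of levels and all large $L$, these steps have a locally unique solution, which satisfies eq 2.

### 2. Location of the symmetry line

Let $P_0\in\Sigma_L$ be the state at which eq 10 is evaluated. Its scaled coordinates are $(q_0,w_0,z_0)$, with $|w_0|,|z_0|\le\epsilon$ for a small fixed $\epsilon$. Write $\mathbf e_p,\mathbf e_t,\mathbf e_h$ for $\partial P/\partial\tilde p$, $\partial P/\partial\tilde t$, $\partial P/\partial\tilde h$ at $P_0$. The vectors

$$\mathbf v=\mathbf e_h+\eta L^{y_h-y_t}\mathbf e_t+AL^{y_h-d}\mathbf e_p,\qquad A=(\partial_z+\eta\partial_w)Y_L(w_0,z_0),\tag{14}$$

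are tangent to $\Sigma_L$. We trade $s$ and $\lambda$ for $\eta$ and $\zeta$ through

$$s=v^\tau/v^\xi,\qquad \lambda=L^{-y_h}v^\xi\zeta .$$

By (A1), $\mathbf e_t$ and $\mathbf e_h$ have independent projections on the $(\xi,\tau)$ plane. The range $|\eta|\le\epsilon L^{y_t-y_h}$ therefore corresponds to an interval of $s$ of fixed size, on which $\mathbf v$ is bounded and $v^\xi>0$. Note that $v^\xi$ cancels from eq 12 and from $R_L$.

By the definition of $\psi_L$,

$$K(\lambda)=V[\psi_L(\xi+\lambda,\tau+s\lambda)-\psi_L(\xi,\tau)-\lambda(\rho_L+su_L)].$$

Thus $K(\lambda)=c$ holds exactly when the point $P_0+L^{-y_h}\zeta\mathbf v+L^{-d}c\,\mathbf e$ lies on $\Sigma_L$. Taylor expansion of $\Phi$ about $P_0$ gives the scaled coordinates of this point:

$$\begin{aligned}
q&=q_0+A\zeta+J_pc+B\zeta^2+O(L^{-y_h}),\\
w&=w_0+\eta\zeta+J_tc+O(L^{-y_h}),\\
z&=z_0+\zeta+J_hc+O(L^{-y_h}).
\end{aligned}\tag{15}$$

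Here $(J_p,J_t,J_h)=L^{-d}S_L\partial_\psi\Phi(P_0)$, and $B$ arises from the second derivative of $\tilde p$ along $\mathbf v$. Their orders are

$$J_p=1+O(L^{-y_t}),\quad J_t=O(L^{y_t-d}),\quad J_h=O(L^{y_h-d}),\quad B=O(L^{d-2y_h}).\tag{16}$$

These estimates and the remainders in eq 15 survive differentiation in $\zeta$, $w_0$ and $z_0$. One derivative in $\eta$ multiplies $B$ and the remainders by at most $L^{y_h-y_t}$, after which they still tend to zero by eq 9. Hence the equation $q=Y_L(w,z)$ converges, with all derivatives of at most first order in $\eta$, to

$$Y(w_0+\eta\zeta,z_0+\zeta)-Y(w_0,z_0)-\zeta\,(Y_z+\eta Y_w)(w_0,z_0)=c .\tag{17}$$

*The residual at $z_0=\eta=0$.* Here $A=O(L^{-\bar\omega})$. Put $\zeta'=\zeta+J_hc$. Since $BJ_h=O(L^{-y_h})$, the finite-size equation reads

$$q_0+J_pc+B\zeta'^2=Y_L^+(w_0+J_tc,\ \zeta')+O(L^{-\sigma}).\tag{18}$$

Apart from the remainder this is even in $\zeta'$, and its two roots are simple. Therefore

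$$(\zeta^++\zeta^-)/c=-2J_h+O(L^{-\sigma}).\tag{19}$$

The leading term does not depend on $c$. The pressure-mixing term $J_h\sim L^{-\beta/\nu}$, which causes the slow convergence in eq 1, thus drops out of eq 12. The two conditions are satisfied at $z_0=\eta=0$ up to $O(L^{-\sigma})$, and the $w_0$-derivative of the residual is of the same order.

*The Jacobian.* Linearizing eq 17 in $z_0$ and $\eta$ at $w_0=0$ gives

$$(\zeta_i^++\zeta_i^-)/c_i=-2\,[z_0\phi_1(r_i)+\eta\phi_2(r_i)]/\phi_3(r_i),$$

where $r_i=r_i(0)$ and

$$\begin{aligned}
\phi_1(r)&=Y_z(0,r)-rY_{zz}(0,0),\\
\phi_2(r)&=r\,[Y_w(0,r)-Y_w(0,0)],\\
\phi_3(r)&=[Y(0,r)-Y(0,0)]\,Y_z(0,r).
\end{aligned}\tag{20}$$

The limiting Jacobian of eq 12 is therefore invertible if $\det[\phi_j(r_i)]\ne0$.

By eq 7 the three functions grow, with nonzero amplitudes, as $r$, $r^{1+(1-\alpha)/\Delta}$ and $r^{1+2\beta/\Delta}$. These powers differ, so the functions are linearly independent. The determinant is then an analytic function of $(r_1,r_2,r_3)$ that is not identically zero, and it vanishes only on a set of measure zero.

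Similarly,

$$\mathcal R'(0)=R^*[\phi_0(r_1)-\phi_0(r_3)],\qquad \phi_0(r)=\phi_2(r)/[r^2Y_z(0,r)] .$$

Since $\phi_0$ varies as $r^{-1/\Delta}$ for large $r$, it is not constant, and $\mathcal R'(0)\ne0$ for almost all levels. We fix levels for which both quantities are nonzero.

The Jacobian of eq 12 is now close to a fixed invertible matrix throughout the allowed rectangle of $(z_0,\eta)$. Because $\sigma>y_h-y_t$, that rectangle contains any disk about the origin of radius $O(L^{-\sigma})$ once $L$ is large. The contraction mapping theorem then yields a unique solution. Differentiating eq 12 along it bounds its derivatives, and we obtain

$$z_0,\quad\eta,\quad dz_0/dw_0,\quad d\eta/dw_0\ =\ O(L^{-\sigma}).\tag{21}$$

### 3. Convergence of the estimators

The shift $J_hc$ also cancels from the widths $\zeta^+-\zeta^-$. By eqs 9, 16 and 21, every other departure of eq 18 from its limit is $O(L^{-\omega})$. On the locus, therefore,

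$$R_L=\mathcal R(w_0)+O(L^{-\omega}),\qquad q_0=Y(w_0,0)+O(L^{-\omega}),\tag{22}$$

and both relations may be differentiated in $w_0$.

Equations 9, 14 and 21 also give

$$\mathbf v=\mathbf e_h^c+O(L^{-\omega}),\qquad L^{y_t}\,dP_0/dw_0=\mathbf e_t^c+O(L^{-\omega}),\tag{23}$$

where the superscript $c$ denotes values at $P_c$. Hence $\tau$ is a valid parameter on the locus, and $s_L$ and $\xi_L'$ lie within $O(L^{-\omega})$ of limits $s_c$ and $\xi_c'$. The vectors $(1,s_c)$ and $(\xi_c',1)$ are proportional to the projections of $\mathbf e_h^c$ and $\mathbf e_t^c$, so $1-s_c\xi_c'\ne0$. Moreover, $L^{d-y_t}X_L$ has a nonzero limit when $w_0\to0$.

Since $\mathcal R'(0)\ne0$, step (b) has a unique small root, and $w_0=O(L^{-\omega})$ there. The fields at this root are $\tilde t=O(L^{-y_t-\omega})$, $\tilde h=O(L^{-y_h-\sigma})$ and $\tilde p=O(L^{-d})$. Thus

$$P_0-P_c=O(L^{-y_t-\omega}),\tag{24}$$

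which is the first part of eq 2. Only one even quantity has been matched. The near proportionality of the thermal and correction functions, on which the BW data collapse depends,$^{4}$ is not needed.

For the densities, put $\delta\rho=\rho_L-\rho_0(P_0)$ and $\delta u=u_L-u_0(P_0)$. Any vector $\mathbf x$ tangent to $\Sigma_L$ has $x^\psi=\rho_Lx^\xi+u_Lx^\tau$, so eq 4 gives

$$\nabla\tilde p\cdot\mathbf x=J_p\,(x^\xi\delta\rho+x^\tau\delta u).$$

For $\mathbf x=\mathbf v$ the left side is $AL^{y_h-d}=O(L^{y_h-d-\sigma})$. For $\mathbf x=dP_0/d\tau$ it is $X_L\,dq_0/dR_L$, and $dq_0/dR_L=G^*+O(L^{-\omega})$ by eq 22. Using eq 9, we find

$$\delta\rho+s_L\delta u=O(L^{y_t-d-\omega}),\qquad \xi_L'\delta\rho+\delta u=G^*X_L+O(L^{y_t-d-\omega}).$$

By eq 24, $\rho_0(P_0)$ and $u_0(P_0)$ differ from $\rho_c$ and $u_c$ by $O(L^{-y_t-\omega})$. This is smaller still, because $2y_t>d$. Solving the two equations gives

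$$(\rho_L-\rho_c,\ u_L-u_c)=\frac{G^*X_L}{1-s_L\xi_L'}\,(-s_L,\ 1)+O(L^{-(1-\alpha+\theta)/\nu}).\tag{25}$$

The estimators in eq 13 subtract exactly the first term. This completes the derivation of eq 2.

### 4. A bias-free version

If $R^*$ and $G^*$ are unknown, carry out step (a) for two sizes, $L$ and $bL$, with $b>1$ fixed. In the manner of Binder,$^{11}$ define $\hat T_c$ by the crossing $R_L(\tau)=R_{bL}(\tau)$.

Put $\bar w=L^{y_t}(\tau-\tau_c)/(\partial\tau/\partial\tilde t)_c$. At a common $\tau$ the values of $w_0$ for the two sizes are $\bar w$ and $b^{y_t}\bar w$, up to $O(L^{-\omega})$. By eq 22 the crossing obeys

$$\mathcal R(b^{y_t}\bar w)-\mathcal R(\bar w)=O(L^{-\omega}).$$

It has a unique small root, $\bar w=O(L^{-\omega})$, so eqs 24 and 25 hold for both sizes.

The coefficient of $X$ in eq 25 is the same for the two sizes up to $O(L^{-\omega})$, and $X_{bL}/X_L\to b^{y_t-d}\ne1$. Consequently

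$$\hat\rho_c=\frac{X_L\,\rho_{bL}-X_{bL}\,\rho_L}{X_L-X_{bL}}=\rho_c+O(L^{-(1-\alpha+\theta)/\nu}),\tag{26}$$

and likewise for $u_c$. Every quantity in this estimator is measured.

## IV. Extension to Several Box Sizes

### 1. Definition of the estimators

Now let $Y$ and the exponents be given, and let the data be the surfaces $\Sigma_{L_i}$ for $L_i=b^iL$, $i=0,\dots,n-1$. We use the different sizes only to cancel the irrelevant corrections, by Richardson's method.$^{12}$ All mixing coefficients will be fixed by the shapes of the surfaces.

Choose an integer $D$ with $(D+1)y_t-d\ge\max\{\omega_n^+,\omega_n^-\}$. The trial fields $\Phi'$ are polynomials in $P$ of degree at most $D$. Their coefficients are bounded by a fixed constant, large enough to admit the Taylor polynomial $\Phi_D$ of $\Phi$ at $P_c$.

The solution of section III localizes the search. From it form the affine map

$$\mathcal A(q,w,z)=P_0+[q-Y(0,0)-wY_w(0,0)]\frac{\mathbf e}{V}+w\,\frac{\mathcal R'(0)}{R_L'}\frac{dP_0}{d\tau}+z\,\frac{\Lambda_1}{r_1}(\rho_L+s_Lu_L,\,1,\,s_L).$$

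By eqs 14, 16, 21 and 22, the linear approximation to $S_L\Phi$ at $P_0$, composed with $\mathcal A$, tends to the identity. The nonlinear terms are $O(L^{d-2y_t})$ and also vanish in the limit.

We admit only those $\Phi'$ for which $S_L\Phi'\circ\mathcal A$ is within a small fixed $\epsilon$ of the identity on the unit ball. This set is compact and, for large $L$, contains $\Phi_D$. Every admitted $\Phi'$ gives scaled coordinates within $O(\epsilon)+o(1)$ of the true ones, together with derivatives, on bounded sets.

In the coordinates $S_{L_i}\Phi'$, the surface $\Sigma_{L_i}$ is then a graph $q=F_i(w,z)$ over a smaller concentric rectangle $\Omega'$. Define weights $\pi_i^\pm$ and residuals $\mathcal D^\pm$ by

$$\Pi^\pm(x)=\prod_{k<n}\big(x-b^{-\omega_k^\pm}\big)=\sum_{i=0}^{n-1}\pi_i^\pm x^i,\qquad \mathcal D^\pm=\sum_i\pi_i^\pm\,(F_i-Y)^\pm .\tag{27}$$

Choose $\Phi'$ to minimize

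$$\Gamma=L^{\omega_n^+}\|\mathcal D^+\|+L^{\omega_n^-}\|\mathcal D^-\|,\tag{28}$$

where $\|\cdot\|$ is the supremum norm on $\Omega'$. The estimated critical point $\hat P$ is the zero of $\Phi'$ near $P_0$. The estimated densities follow from eq 4, applied to $\Phi'$ at $\hat P$.

### 2. Independence of the mixing functions

Expand $\Phi'\circ\Phi^{-1}$ minus the identity in a Taylor series. In scaled coordinates each term, labeled $m$, adds a multiple of $q^{m_1}w^{m_2}z^{m_3}x$ to one coordinate $x\in\{q,w,z\}$. The integers $m_j$ are nonnegative, except that the one belonging to $x$ may equal $-1$.

Assign to this term the parity $(-1)^{m_3}$ and the weight

$$\kappa_m=m_1d+m_2y_t+m_3y_h .$$

At size $L_i$ its coefficient is $a_mb^{-i\kappa_m}$, where $a_m$ is the unscaled coefficient times $L^{-\kappa_m}$. To first order it changes the graph $q=Y$ by this coefficient times

$$f_m=Y^{m_1}w^{m_2}z^{m_3}\times\{Y,\ -wY_w,\ -zY_z\}\qquad\text{for }x=\{q,\ w,\ z\}.\tag{29}$$

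Call a term of parity $\pm$ *active* if $\kappa_m<\omega_n^\pm$. There are finitely many active terms. We exclude accidental coincidences among them.

**(A4)** Among active terms of a given parity, different triples $(m_1,m_2,m_3)$ have different weights, and no weight equals an $\omega_k^\pm$ of that parity with $k<n$.

For each $n$ this is a finite list of inequalities. For Ising exponents and $n\le3$, the weights of the active triples are among the following.

- Even: $-3,\ \pm1.587,\ \pm1.413,\ 0,\ 0.175,\ 1.762,\ 1.964$.
- Odd: $\pm2.482,\ \pm0.894,\ \pm0.518,\ 0.693,\ 1.069,\ 2.106,\ 2.280,\ 2.657$.

They are distinct, and they differ from the even exponents $0.830,\ 1.659$ and the odd exponents $2.291,\ 3.120$. The closest case is $2.280$ against $\bar\omega=2.2906(11)$.$^{10}$

The essential fact is that *the active $f_m$ of each parity are linearly independent on $\Omega'$.*

To prove it, suppose that

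$$\sum_{(m_1,m_2,m_3)}Y^{m_1}w^{m_2}z^{m_3}\,(k_qY-k_wwY_w-k_zzY_z)=0,\tag{30}$$

with constants $k_q,k_w,k_z$ that depend on the triple. By analyticity eq 30 holds in the whole plane. Substitute $(\ell^{y_t}w,\ell^{y_h}z)$ and use eq 7. The triples then carry distinct powers $\ell^{d+\kappa_m}$, while the remainder decays faster than any power. Each triple must therefore satisfy

$$k_qW-k_wwW_w-k_zzW_z=0$$

near $(0,1)$. Eliminating $zW_z$ by eq 8 gives

$$(k_q-k_zd/y_h)\,W=(k_w-k_zy_t/y_h)\,wW_w .$$

Setting $w=0$ shows that the first bracket vanishes. Since $W_w(0,1)\neq0$, so does the second. Hence $(k_q,k_w,k_z)=k\,(d,y_t,y_h)$ for some $k$. A triple containing $-1$ has only one of the three constants available, and for it $k=0$.

Equation 30 now factorizes as

$$\mathcal Q(Y,w,z)\,\big(d\cdot Y-y_twY_w-y_hzY_z\big)=0,$$

where $\mathcal Q$ is the polynomial with coefficients $k$. The second factor is not identically zero, because its second $z$-derivative at the origin is $(d-2y_h)Y_{zz}\ne0$. By analyticity, $\mathcal Q(Y,w,z)\equiv0$. The monomials of $\mathcal Q$ have distinct weights, so the same substitution shows that every $k$ vanishes. This proves the independence.

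### 3. Convergence of the estimators

Let $|a^\pm|$ be the largest modulus of an active coefficient of parity $\pm$, and put

$$\delta^\pm=|a^\pm|+L^{-\omega_n^\pm}.$$

The map $\Phi'\circ\Phi^{-1}$ is uniformly bounded on a fixed complex neighborhood of the origin. By Cauchy's estimates, its inactive terms of parity $\pm$ sum to $O(L^{-\omega_n^\pm})$, with derivatives, on bounded sets of scaled variables. At each size the change of scaled coordinates is thus the identity plus $U^++U^-$, where $U^\pm=O(\delta^\pm)$ collects the terms of parity $\pm$.

With $H_i=Y_{L_i}-Y$, the graph $F_i$ satisfies

$$(F_i-Y)^\pm=H_i^\pm+\sum_{m\ \mathrm{active},\,\pm}a_mb^{-i\kappa_m}f_m+O(L^{-\omega_n^\pm})+\mathcal N_i^\pm,\tag{31}$$

where $\mathcal N_i$ contains everything beyond first order in $U$ and $H_i$.

To bound $\mathcal N_i$, regard it as a function of four amplitudes that multiply the normalized $U^+,U^-,H_i^+,H_i^-$. It has bounded second derivatives. It vanishes when $U=0$, and its gradient vanishes when all four amplitudes do. Its first derivatives are therefore $O(\varrho)$, where $\varrho=\delta^++\delta^-+L^{-\omega}+L^{-\bar\omega}$.

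The reflection $z\to-z$ reverses $U^-$, $H_i^-$ and $\mathcal N_i^-$, and leaves the even parts unchanged. The derivative of $\mathcal N_i^\pm$ with respect to the amplitude of $U^\mp$ hence vanishes when $U^-=H_i^-=0$. In general it is therefore $O(\delta^-+L^{-\bar\omega})$. Integrating from $U=0$ gives

$$\|\mathcal N_i^\pm\|\le C\big[\varrho\,\delta^\pm+(\delta^-+L^{-\bar\omega})\,\delta^\mp\big].\tag{32}$$

Here and below $C$ denotes constants independent of $L$ and of the small number $\epsilon$.

The weights $\pi_i^\pm$ annihilate the first $n-1$ corrections in $H_i^\pm$, so

$$\mathcal D^\pm=\sum_{m\ \mathrm{active},\,\pm}a_m\,\Pi^\pm(b^{-\kappa_m})\,f_m+O(L^{-\omega_n^\pm})+\sum_i\pi_i^\pm\mathcal N_i^\pm .\tag{33}$$

For $\Phi'=\Phi_D$ all active coefficients vanish, by the choice of $D$. Equations 6, 32 and 33 then give $\Gamma=O(1)$. The minimizer must also have $\Gamma=O(1)$.

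By (A4) no factor $\Pi^\pm(b^{-\kappa_m})$ vanishes. The independence proved above then bounds $|a^\pm|$ by a constant times the norm of the first sum in eq 33. For the minimizer this yields

$$\delta^\pm\le C\big[L^{-\omega_n^\pm}+\varrho\,\delta^\pm+(\delta^-+L^{-\bar\omega})\,\delta^\mp\big].$$

Now $\varrho=O(\epsilon)+o(1)$. For small $\epsilon$ the terms $\varrho\delta^\pm$ and $\delta^-\delta^+$ can therefore be absorbed on the left. The lower sign gives

$$\delta^-\le C\,[L^{-\omega_n^-}+L^{-\bar\omega}\delta^+],$$

and in particular $\delta^-=O(L^{-\bar\omega})$. The upper sign then gives

$$\delta^+\le C\,[L^{-\omega_n^+}+L^{-\bar\omega}\delta^-].$$

Combining these with eq 6, we obtain

$$\delta^\pm=O(L^{-\omega_n^\pm}).\tag{34}$$

It remains to translate this into critical parameters. The true scaled coordinates of $\hat P$ solve $(q,w,z)+U^++U^-=0$. The $z$-component of $U^+$ is odd in $z$, as are the $q$- and $w$-components of $U^-$. Hence $z=O(\delta^-)$, while $q$ and $w$ are $O(\delta^++(\delta^-)^2)$. By eq 6 the latter is $O(L^{-\omega_n^+})$. Undoing the scaling gives

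$$\hat P-P_c=O(L^{-y_t-\omega_n^+})+O(L^{-y_h-\omega_n^-})=O(L^{-x_T}).\tag{35}$$

If $U^q$ is the $q$-component of $U^++U^-$, the chain rule gives

$$\nabla\tilde p'=(1+\partial_qU^q)\nabla\tilde p+L^{y_t-d}(\partial_wU^q)\nabla\tilde t+L^{y_h-d}(\partial_zU^q)\nabla\tilde h .$$

At $\hat P$ the same parity argument shows that $\partial_wU^q=O(L^{-\omega_n^+})$ and $\partial_zU^q=O(L^{-\omega_n^-})$. The factor $1+\partial_qU^q$ tends to one and cancels from eq 4. Evaluating $\nabla\tilde p$ at $\hat P$ instead of $P_c$ costs $O(L^{-x_T})$, and $x_T>x_\rho$ by eq 9. Therefore

$$\hat\rho_c-\rho_c,\quad \hat u_c-u_c\ =\ O(L^{y_t-d-\omega_n^+})+O(L^{y_h-d-\omega_n^-})=O(L^{-x_\rho}).\tag{36}$$

Equations 35 and 36 establish eq 3.

### 4. Optimality

We use the two-point argument of estimation theory,$^{13}$ and exhibit two systems with identical data but different critical parameters.

The first system has $Y_L\equiv Y$ and linear fields. Its $\tilde t$ and $\tilde h$ each involve both $\xi$ and $\tau$, but not $\psi$. Given $L$ and a small constant $g$, form the fields of the second system by one of the replacements

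$$\begin{aligned}
\tilde t&\to\tilde t+gL^{-y_t-\omega_n^+},&\qquad \tilde p&\to\tilde p+gL^{y_t-d-\omega_n^+}\,\tilde t,\\
\tilde h&\to\tilde h+gL^{-y_h-\omega_n^-},&\qquad \tilde p&\to\tilde p+gL^{y_h-d-\omega_n^-}\,\tilde h .
\end{aligned}\tag{37}$$

Those on the left shift $\tau_c$ and $\xi_c$, and those on the right shift $\rho_c$ and $u_c$. In each case the shift is a nonzero multiple of $g$ times the displayed power of $L$.

In the new scaled coordinates the original surface $\Sigma_{L_i}$ is $q=Y+H_i$. In all four cases $H_i^\pm=O(gL^{-\omega_n^\pm})$, with derivatives. For the shift of $\tilde h$ the even part is of second order, and eq 6 supplies the bound.

Define the correction functions of the second system by

$$\sum_{k=1}^nb^{-i\omega_k^\pm}L^{-\omega_k^\pm}Y_k^\pm=H_i^\pm,\qquad i=0,\dots,n-1,\tag{38}$$

with $Y_k^\pm=0$ for $k>n$. The matrix $(b^{-i\omega_k^\pm})$ is an invertible Vandermonde matrix independent of $L$. Hence $Y_k^\pm=O(gL^{\omega_k^\pm-\omega_n^\pm})=O(g)$.

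The second system thus obeys (A1)–(A4) with the same $Y$, the same exponents, and bounds independent of $L$. At the $n$ simulated sizes it has exactly the same surfaces as the first. Any estimator returns the same answer for both, and so errs for one of them by at least half the difference of their critical parameters. Taking the larger shift in each column of eq 37 gives worst-case errors of at least a constant times $L^{-x_T}$ in $T_c$ and $L^{-x_\rho}$ in $\rho_c$.

If $Y$ is also left free on $\Omega$, it acts as a further even term with exponent zero. Use the upper row of eq 37 with $\omega$ in place of $\omega_n^+$, and solve eq 38 for two sizes with the exponents $0$ and $\omega$. This shows that the rates of section III.4 are optimal among bias-free two-size methods.

## V. Conclusions

The slow convergence of the BW critical density is a property of that estimator and can be avoided. Pressure mixing in the ordering field tilts the symmetry axis of the cumulant generating function, and eq 12 is insensitive to the tilt. The remaining energy-like shift is proportional to a measurable temperature derivative and is removed in eq 13 or eq 26. For Ising-type fluids the density exponent thereby rises to 2.24, from 1.04 with pressure mixing or 1.41 without it.

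For $n$ sizes the optimal exponents are those of eq 3. They contain no trace of the many powers of $L$ generated by pressure mixing and nonlinear fields. Each such term deforms the scaling surface in a linearly independent way, and so can be identified without simulating another size.

The scope of these results should be kept in mind. They rest on (A1)–(A3) and eq 9, and section IV also uses (A4), which has been checked against the Ising exponents for $n\le3$. Optimality refers to the worst case among families obeying eq 5 with unrelated, unknown correction functions. Prior knowledge of those functions, or of the Hamiltonian, could be used to do better. Finally, we have performed no simulations. The sampling errors, the best choice of the levels $c_i$, and the sizes at which the asymptotic rates set in remain to be determined.

## References and Notes

(1) Bruce, A. D.; Wilding, N. B. *Phys. Rev. Lett.* **1992**, *68*, 193. Wilding, N. B.; Bruce, A. D. *J. Phys.: Condens. Matter* **1992**, *4*, 3087.

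(2) Wilding, N. B.; Müller, M. *J. Chem. Phys.* **1995**, *102*, 2562. Wilding, N. B. *Phys. Rev. E* **1995**, *52*, 602. These papers identify the energy-like shift subtracted in eq 13.

(3) Fisher, M. E.; Orkoulas, G. *Phys. Rev. Lett.* **2000**, *85*, 696. Kim, Y. C.; Fisher, M. E.; Orkoulas, G. *Phys. Rev. E* **2003**, *67*, 061506. For soluble models see Cerdeiriña, C. A.; Orkoulas, G.; Fisher, M. E. *Phys. Rev. Lett.* **2016**, *116*, 040601. For a comparison with field theory see Bertrand, C. E.; Nicoll, J. F.; Anisimov, M. A. *Phys. Rev. E* **2012**, *85*, 031131.

(4) Kim, Y. C.; Fisher, M. E. *Fluid Critical Points from Simulations: the Bruce-Wilding method and Yang-Yang anomalies*, arXiv:cond-mat/0310247.

(5) Kim, Y. C.; Fisher, M. E. *Phys. Rev. E* **2003**, *68*, 041506; arXiv:cond-mat/0306331. Luijten, E.; Fisher, M. E.; Panagiotopoulos, A. Z. *Phys. Rev. Lett.* **2002**, *88*, 185701.

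(6) Kim, Y. C.; Fisher, M. E.; Luijten, E. *Phys. Rev. Lett.* **2003**, *91*, 065701. Kim, Y. C. arXiv:cond-mat/0503480.

(7) Wada, T.; Kitazawa, M.; Kanaya, K. *Locating Critical Points Using Ratios of Lee-Yang Zeros*, arXiv:2410.19345.

(8) Ferrenberg, A. M.; Swendsen, R. H. *Phys. Rev. Lett.* **1988**, *61*, 2635.

(9) Wegner, F. J. *Phys. Rev. B* **1972**, *5*, 4529. Privman, V.; Fisher, M. E. *Phys. Rev. B* **1984**, *30*, 322. As is usual for periodic boxes and short-range forces, we take the scaling fields to have no explicit dependence on $L$. Reference 5 discusses this point.

(10) Simmons-Duffin, D. *J. High Energy Phys.* **2017**, *03*, 086; arXiv:1612.08471. We use the numerical scaling dimensions $0.5181489(10)$, $1.412625(10)$, $3.82968(23)$ and $5.2906(11)$, which equal $d-y_h$, $d-y_t$, $d+\omega$ and $d+\bar\omega$, respectively.

(11) Binder, K. *Z. Phys. B* **1981**, *43*, 119.

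(12) Richardson, L. F.; Gaunt, J. A. *Philos. Trans. R. Soc. London A* **1927**, *226*, 299.

(13) See, e.g., Tsybakov, A. B. *Introduction to Nonparametric Estimation*; Springer: New York, 2009; Chapter 2.
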